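\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\area}{\mathrm{area}\,}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[The Buck-Chan-Robbins formula beyond exponential costs]
{The Buck-Chan-Robbins formula for the random assignment problem
beyond exponential costs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Buck-Chan-Robbins formula, in the general form proved by
Linusson and W\"astlund, from exponential costs to the whole Gompertz
family, and we determine the distribution of the optimal value. The family
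includes sparse random bipartite multigraphs with exponential edge costs.
Conversely, we show that among continuous, strictly increasing
transformations of the costs, only those that lead to exponential or
Gompertz distributions admit a formula of the Buck-Chan-Robbins type.
\end{abstract}

\maketitle

\section{The Parisi formula and the exponential distribution}

In an $n$ by $n$ matrix of independent $\exp(1)$ variables, the cheapest way
of choosing one entry from each row and each column has expected cost
\begin{equation}\label{Parisi}
\sum_{i=1}^n\frac1{i^2}.
\end{equation}
This was conjectured by Giorgio Parisi \cite{P98}. The limit $\zeta(2)$ had
been predicted by M\'ezard and Parisi \cite{MP85}, and was established by
David Aldous \cite{A01}. The formula \eqref{Parisi}, together with its
extension to rectangular matrices by Coppersmith and Sorkin \cite{CS99}, was
proved by Linusson and W\"astlund \cite{LW04} and by Nair, Prabhakar and
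Sharma \cite{NPS05}. Buck, Chan and Robbins \cite{BCR02} conjectured a
version with weighted rows and columns. Linusson and W\"astlund \cite{LW03}
proved this too (see also \cite{W05}), allowing in addition an arbitrary set
of entries to be zero. Their theorem identifies the expected cost with the
expected area of a plane region defined by two urn processes.

Exact results have since been obtained for more than the mean. Alm and Sorkin
\cite{AS02} had already computed the distribution in small cases. W\"astlund
\cite{W10} expressed the higher moments through an urn process with extra
points, and recently \cite{W26} found a recursion for the moment generating
function in the case of rate 1 variables. Mordant \cite{M26} has proved a
central limit theorem. The exact formulas in these papers all require
exponential costs. For other distributions, the literature that we know of
is concerned with asymptotics, see for instance \cite{CDMS17}.

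In this paper we show that the exponential distribution is one member of an
exactly solvable family. Replace each entry $x$ of the matrix by
$\gamma^{-1}\log(1+\gamma x)$. For $\gamma>0$, the theorem of \cite{LW03}
remains true if we add a Poisson process of intensity $\gamma$ to the plane.
By varying the intensity we obtain the whole distribution of the optimal
cost. A second version of the result covers $\gamma<0$, where the underlying
graph is itself random. Finally we prove that these logarithms are the only
continuous, strictly increasing transformations for which the expected cost
is given by a sum of the kind found in \cite{BCR02, LW03}.

\section{The Buck-Chan-Robbins formula}

We follow the terminology of \cite{LW03}. The rows and columns of an $m$ by
$n$ matrix $M$ are indexed by sets $R$ and $C$. A \emph{file} is an element
of $R$ or of $C$, and a \emph{site} is an element of $R\times C$. Every file
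has a positive weight $w$. For $X\subseteq R$ we write $w(X)$ for the total
weight of $X$ and $w(\comp X)$ for that of $R\setminus X$, and likewise for
columns. A set of sites is \emph{independent} if no two of them share a
file. A \emph{$k$-assignment} is an independent set of $k$ sites, its cost is
the sum of its entries, and ${\min}_k(M)$ is the least such cost. We assume
that $1\le k\le\min(m,n)$, and put ${\min}_0=0$. The \emph{rank} of a set of
sites is the largest size of an independent subset.

The matrix $M$ is \emph{standard} if it is zero on a given set $Z$ of sites,
while the other entries $M(i,j)$ are independent and exponential of rate
$w(i)w(j)$. For $X\subseteq R$ and $Y\subseteq C$, let
$$\rho(X,Y)=|X|+|Y|+\rank\{(i,j)\in Z: i\notin X,\ j\notin Y\}.$$
By K\"onig's theorem, this is the least size of a set of files that contains
$X$ and $Y$ and covers $Z$. Adding a file to $X$ or $Y$ increases $\rho$ by 0
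or 1. The pairs with $\rho(X,Y)<k$ are the \emph{partial $(k-1)$-covers}. They
form a poset $J_k$ under inclusion, and $\mu_k$ denotes the M\"obius function
of $J_k$ with a top element $\hat1$ adjoined.

In the \emph{urn process}, the files are drawn at independent exponential
times whose rates are their weights. Let $u_R(x)$ be the set of rows drawn by
time $x$, and $u_C(y)$ the set of columns drawn by time $y$. For a point
$z=(x,y)$ of the positive quadrant we write $\rho(z)=\rho(u_R(x),u_C(y))$.
The \emph{exit time} $T$ is the area of the bounded region $\{z:\rho(z)<k\}$.

\begin{Thm}[Linusson and W\"astlund \cite{LW03}]\label{T:LW}
If $M$ is standard, then
\begin{equation}\label{LW}
\E[{\min}_k(M)]=\E[T]=\sum_{(X,Y)\in J_k}
\frac{-\mu_k((X,Y),\hat1)}{w(\comp X)w(\comp Y)}.
\end{equation}
\end{Thm}

The Buck-Chan-Robbins formula is the case $Z=\emptyset$. Our proofs do not
use Theorem \ref{T:LW}.

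\section{Main Theorem}

For real $\gamma\ne0$, let
$$f_\gamma(x)=\frac{\log(1+\gamma x)}{\gamma},\qquad
H(c)=\frac{e^{\gamma c}-1}{\gamma},$$
where $f_\gamma(x)=\infty$ if $1+\gamma x\le0$. For $\gamma=0$ both functions
are the identity. Let $M_\gamma$ be obtained by applying $f_\gamma$ to each
entry of the standard matrix $M$. Its nonzero entries have the
\emph{Gompertz distribution}
$$Pr(M_\gamma(i,j)>c)=e^{-w(i)w(j)H(c)},$$
whose hazard rate is $w(i)w(j)e^{\gamma c}$.

For a locally finite set $S$ in the quadrant, let $n_S(z)$ be the number of
points of $S$ that lie strictly below and strictly to the left of $z$. Put
$$\Omega(S)=\{z:\rho(z)+n_S(z)<k\}.$$
Let $\Pi_s$ be a Poisson process of intensity $s\ge0$ in the quadrant,
independent of the urn process, and let $T_s$ be the area of $\Omega(\Pi_s)$.
Thus $T_0=T$.

\begin{Thm}[Main Theorem, probabilistic version]\label{T:main}
Let $M$ be standard and $\gamma\ge0$. Then
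\begin{equation}\label{mean}
\E[{\min}_k(M_\gamma)]=\E[T_\gamma],
\end{equation}
and for every $t\ge-\gamma$, as an identity in $(0,\infty]$,
\begin{equation}\label{main}
\E\big[e^{t\,{\min}_k(M_\gamma)}\big]=\E\big[e^{t\,T_{\gamma+t}}\big].
\end{equation}
Moreover, the number of points of $\Pi_\gamma$ in $\Omega(\Pi_\gamma)$ is
distributed as a Poisson variable with the random mean
$\gamma\,{\min}_k(M_\gamma)$.
\end{Thm}

At $t=-\gamma$ the Poisson process disappears. Hence the whole distribution
of the exit time in Theorem \ref{T:LW} has a meaning for the assignment
problem.

\begin{Cor}
For $\gamma\ge0$, with $\pi$ ranging over the $k$-assignments,
$$\E\Big[\max_\pi\prod_{(i,j)\in\pi}\frac1{1+\gamma M(i,j)}\Big]
=\E\big[e^{-\gamma T}\big].$$
\end{Cor}

The first equality of \eqref{LW} is the derivative of this identity at
$\gamma=0$. The sum in \eqref{LW} generalizes as follows.

\begin{Cor}\label{C:mobius}
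For $\gamma\ge0$,
\begin{equation}\label{mobius}
\E[{\min}_k(M_\gamma)]=\sum_{N=0}^{k-1}\ \sum_{(X,Y)\in J_{k-N}}
-\mu_{k-N}((X,Y),\hat1)\;g_N\big(w(\comp X)w(\comp Y)\big),
\end{equation}
where
$$g_N(a)=\int_0^\infty\frac{(\gamma x)^N}{(1+\gamma x)^{N+1}}\,e^{-ax}\,dx.$$
\end{Cor}

\begin{Example}
Take $k=m=n=2$, all weights 1, and no zeros. The right hand side of
\eqref{mobius} is $-3g_0(4)+4g_0(2)+g_1(4)$. For $\gamma=0$ this is $5/4$, as
in \eqref{Parisi}. For $\gamma=1$ it says that if $a,b,c,d$ are independent
$\exp(1)$ variables, then
$$\E\big[\log\min\{(1+a)(1+d),\,(1+b)(1+c)\}\big]
=\int_0^\infty\frac{4e^{-2x}+2e^{-4x}}{1+x}\,dx-1,$$
which is about $0.858$.
\end{Example}

For $\gamma<0$ some entries of $M_\gamma$ may be infinite. The case
$\gamma=-1$ describes a random multigraph in which $i$ and $j$ are joined by
a Poisson number of edges, of mean $w(i)w(j)$, each with an independent
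$\exp(1)$ cost. There is no Poisson process of negative intensity, but the
main theorem has a second form that holds for all $\gamma$.

Consider a pair $(X,Y)$ with $Y\ne C$ and $\ell=k-\rho(X,Y)\ge0$. Write
$a=w(\comp X)$, $b=w(\comp Y)$ and $s=\gamma+t$. On the set of $x\ge0$ with
$b+\gamma x>0$ we define two functions $Q_{\ell-1}(X,Y;x)$ and
$Q_\ell(X,Y;x)$. Let
$$D(x)=\sum_{j\in Y}w(j)\,Q_\ell(X,Y-j;x),$$
except that $D(x)=1$ if $Y=\emptyset$ and $\ell=0$. Let $Q_{-1}=0$, and for
$\ell\ge1$ let
\begin{multline}\label{inner}
Q_{\ell-1}(X,Y;x)=\int_0^\infty e^{s\ell\theta-a(\xi-x)}\\
\times\Big(sD(\xi)+(b+\gamma\xi)\sum_{i\notin X}w(i)\,
Q_{\ell-1}(X+i,Y;\xi)\Big)\,d\theta,
\end{multline}
where $\xi=x+(b+\gamma x)H(\theta)$. Finally let
\begin{equation}\label{outer}
Q_\ell(X,Y;x)=\frac{D(x)+\ell\,Q_{\ell-1}(X,Y;x)}{b+\gamma x}.
\end{equation}
The other pairs that are referred to have a larger value of $|X|-|Y|$, so the
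recursion is finite. The arguments stay in the right domains, since
\begin{equation}\label{flow}
b+\gamma\xi=(b+\gamma x)e^{\gamma\theta}.
\end{equation}

\begin{Thm}[Main Theorem, combinatorial version]\label{T:comb}
Let $M$ be standard and $k>\rank(Z)$. For every real $\gamma$ and every
$t<0$, the integrals \eqref{inner} converge absolutely, and
\begin{equation}\label{comb}
\E\big[e^{t\,{\min}_k(M_\gamma)}\big]=\sum_{Y,\,j}w(j)\,Q_0(\emptyset,Y;0).
\end{equation}
The sum is over all $Y\subseteq C$ and $j\in C$ with $\rho(\emptyset,Y)=k-1$
and $\rho(\emptyset,Y+j)=k$.
\end{Thm}

If $k\le\rank(Z)$, the cost is of course zero. For $\gamma=-1$, the limit of
\eqref{comb} as $t\to0$ is the probability of finding a matching of size $k$
in the graph that has the edges of $Z$, and has each other edge independently
with probability $1-e^{-w(i)w(j)}$.

\begin{Example}
In the setting of the previous example, take $\gamma=-1$ and $t\to0$. With
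$v(x)=(1-e^{x-2})/(2-x)$, the recursion gives $Q_0(\{i\},\emptyset;x)=v(x)$
and $Q_1(\emptyset,\emptyset;x)=v(x)^2$. The right hand side of \eqref{comb}
becomes
$$2\int_0^1e^{-2x}\big(2v(x)-v(x)^2\big)\,dx=2q^2-q^4,\qquad q=1-e^{-1}.$$
This is indeed the probability that one of the two perfect matchings is
present.
\end{Example}

One would like to have a formula such as \eqref{mobius} for an arbitrary
transformation of the entries. This is impossible already for 2 by 2
matrices.

\begin{Thm}\label{T:converse}
Let $f:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with
$f(0)=0$ and $\int_0^\infty e^{-ax}f(x)\,dx<\infty$ for all $a>0$. Let $M$ be
the standard 2 by 2 matrix with $Z=\{(1,1)\}$, and let $f(M)$ be obtained by
applying $f$ to its entries. Suppose that there are functions $G_{X,Y}$ such
that for all weights,
\begin{equation}\label{hyp}
\E[{\min}_2(f(M))]=\sum_{(X,Y)\in J_2}G_{X,Y}\big(w(\comp X),w(\comp Y)\big).
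\end{equation}
Then $f$ is a constant multiple of $f_\gamma$ for some $\gamma\ge0$.
\end{Thm}

The point of the main theorem is the case $\gamma\ne0$. For $\gamma=0$ and
$Z=\emptyset$, its two versions are counterparts of W\"astlund's moment
formula \cite{W10} and of his recursion \cite{W26}. The idea of integrating
over extra points in the urn process is taken from \cite{W10}. We also use a
row of small weight as a probe, as in \cite{W09}, a device that goes back to
\cite{BCR02, LW03}. The step that allows $\gamma\ne0$ is
Lemma \ref{L:local}, which takes the place of the matrix reduction argument
of \cite{LW03}.

\section{Flats and optimal assignments}

In this section $A$ is a deterministic matrix with entries in $[0,\infty]$
and zero set $Z$, and $\rank(Z)<k\le|C|$. We write
$$L={\min}_k(A),\qquad L_j={\min}_{k-1}(A-j),$$
where $A-j$ is $A$ with column $j$ deleted. Clearly $L_j\le L$.

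Put $r(X)=\rho(X,\emptyset)$. Then $r(X)-r(\emptyset)$ is the rank function
of a matroid on $R$, the dual of the transversal matroid of $Z$ (see
\cite{O11}). Let $\cl(X)=\{i:r(X+i)=r(X)\}$. A \emph{$k$-flat} is a set $F$
with $\cl(F)=F$ and $r(F)=k$. If $r(X)=k$, then $\cl(X)$ is the only $k$-flat
that contains $X$. If row $i$ has no zeros, then $r(X+i)=r(X)+1$ whenever
$i\notin X$. Such a row therefore belongs to $\cl(X)$ only if it belongs to
$X$.

\begin{Lemma}\label{L:rank}
Let $\pi$ be an optimal $k$-assignment of finite cost, and let $X$ be the set
of rows of its nonzero entries. Then $r(X)=k$.
\end{Lemma}

\begin{proof}
The zeros of $\pi$ form an independent set $\pi_0$ of size $k-|X|$ outside
the rows $X$. Hence $r(X)\ge k$. Suppose that $r(X)>k$. An augmenting path
then gives an independent set of $|\pi_0|+1$ zeros outside $X$ that uses the
columns of $\pi_0$ and one more column $j$. Substitute this set for $\pi_0$.
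Then discard the nonzero entry of $\pi$ in column $j$ if there is one, and
otherwise any nonzero entry of $\pi$; there is one since $k>\rank(Z)$. The
result is a cheaper $k$-assignment, a contradiction.
\end{proof}

For a $k$-flat $F$, let $A^F$ be obtained from $A$ by changing the nonzero
entries outside the rows $F$ to $\infty$. Quantities computed from $A^F$
carry the superscript $F$.

\begin{Lemma}\label{L:criterion}
Let $F$ be a $k$-flat with $L^F<\infty$, and put $d_j=L^F-L_j^F$. Then
$d_j=0$ if column $j$ has a zero outside $F$. We have $L=L^F$ if and only if
\begin{equation}\label{criterion}
A(i,j)\ge d_j\quad\text{for all $i\notin F$ and $j\in C$},
\end{equation}
and in that case $L_j=L_j^F$ for every $j$.
\end{Lemma}

\begin{proof}
Let $p=|F|$, which is positive since $r(\emptyset)<k$. The set $Z'$ of zeros
outside $F$ has rank $k-p$. Since $\cl(F)=F$, this rank does not drop when a
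row is deleted. By K\"onig's theorem, $Z'$ is therefore covered by a set $Y$
of $k-p$ columns. Let $B$ be the submatrix with rows $F$ and columns
$C\setminus Y$. Every finite entry of $A^F$ lies in $B$ or in a column of
$Y$, and any assignment in $B$ can be extended by $k-p$ zeros from $Z'$.
Consequently
$$L^F={\min}_p(B),\qquad
L_j^F=\begin{cases}{\min}_p(B)&\text{if }j\in Y,\\
{\min}_{p-1}(B-j)&\text{if }j\notin Y.\end{cases}$$
In particular $d_j=0$ for $j\in Y$.

Suppose that $A(i,j)<d_j$ with $i\notin F$. Then $j\notin Y$. Combine the site
$(i,j)$ with an optimal $(p-1)$-assignment in $B-j$ and with $k-p$
independent zeros of $Z'$ that avoid row $i$. This shows that $L<L^F$.

Conversely, suppose that $L<L^F$. Then some $p$-assignment $\sigma$ avoiding
the columns $Y$ costs less than $L^F$. Let $\pi$ be an optimal $p$-assignment
in $B$; it uses every row of $F$. Regarded as a set of edges,
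$\pi\triangle\sigma$ consists of alternating paths and cycles. Pair each path
that has an excess edge from $\sigma$ with one that has an excess edge from
$\pi$, and let every other component form a group by itself. Switching $\pi$
along one group gives a $p$-assignment with at most one row outside $F$, and
for some group this lowers the cost. Since $\pi$ is optimal in $B$, the new
assignment has exactly one site $(i,j)$ with $i\notin F$. Hence
$A(i,j)+L_j^F<L^F$, and \eqref{criterion} fails.

For the last statement, assume \eqref{criterion}. Append a row with the entry
$d_j+\eta$ in column $j$, where $\eta>0$, and $\infty$ elsewhere. The set $F$
is still a $k$-flat and \eqref{criterion} still holds. So the optimal cost is
still $L^F$, which gives $L^F\le d_j+\eta+L_j$. Letting $\eta\to0$ we get
$L_j^F\le L_j$. The reverse inequality is trivial.
\end{proof}

\section{The localization lemma}

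From here to the end of Section \ref{S:proof} we fix $\gamma\ge0$ and take
$A=M_\gamma$. It is convenient to allow rows of weight 0. Such a row is never
drawn from the urn, and its nonzero entries are $\infty$. Let $R_+$ be the set
of rows of positive weight. By a \emph{problem} we mean a choice of
$R,C,w,Z,k$ with
$$k\le|C|,\qquad r(\emptyset)<k\le r(R_+).$$
A standard matrix with $k>\rank(Z)$ is an example. In every problem $L$ is
finite, since the rows of $R_+$ can be assigned to any columns. It is at most
the sum of the finite entries of $M$, and so has all moments.

We attach a random flat and a random time both to the matrix and to the urn
process. Almost surely all optimal $k$-assignments in $A$ have the same
nonzero sites. By Lemma \ref{L:rank}, the rows of these sites lie in a unique
$k$-flat $\F$. Let
$$\Theta=\sum_{j\in C}w(j)H(L-L_j).$$
In the urn process, let $\tau$ be the first time $x$ at which $r(u_R(x))=k$,
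and let $\G=\cl(u_R(\tau))$. Both $\F$ and $\G$ are \emph{spanned} $k$-flats,
by which we mean $k$-flats $F$ with $r(F\cap R_+)=k$.

A finite set $S$ in the quadrant is \emph{admissible} if
$S\subseteq\Omega(S)$. For $N\ge0$ let
$$W_N=\int e^{-\gamma\,\area\Omega(\{z_1,\dots,z_N\})}\,dz_1\cdots dz_N,$$
where the integral is over the $N$-tuples that form admissible sets. In
particular $W_0=e^{-\gamma T}$. We have $W_N\le T^N$, and $T$ is at most
$\tau$ times the time at which the last column is drawn.

If $F$ is a spanned $k$-flat, then setting the weights outside $F$ to 0 gives
another problem, whose matrix is $A^F$. We use the superscript $F$ for its
urn process as well.

\begin{Lemma}\label{L:factor}
If $F$ is a spanned $k$-flat and $\psi\ge0$ is measurable, then
\begin{align*}
\E[\psi(L,\Theta);\,\F=F]
&=\E\big[\psi(L^F,\Theta^F)\,e^{-w(\comp F)\Theta^F}\big],\\
\E[\psi(W_N,\tau);\,\G=F]
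&=\E\big[\psi(W_N^F,\tau^F)\,e^{-w(\comp F)\tau^F}\big].
\end{align*}
\end{Lemma}

\begin{proof}
Almost surely, $\F=F$ if and only if $L=L^F$. By Lemma \ref{L:criterion},
$\Theta=\Theta^F$ on this event, and its probability given $A^F$ is
$$\prod_{i\notin F}\prod_{j\in C}e^{-w(i)w(j)H(d_j)}=e^{-w(\comp F)\Theta^F}.$$
The zero sites may be included in the product because they have $d_j=0$.

Similarly, $\G=F$ if and only if no row outside $F$ is drawn before $\tau^F$.
On this event $\tau=\tau^F$. Also $W_N=W_N^F$, since every $\Omega(S)$ lies to
the left of $\tau$.
\end{proof}

Thus the rows outside $F$ have an influence only through their total weight
and their zeros. We show that quantities with this property are determined by
their sums. Fix $k$ and the weighted set $C$. Let $\delta(P,F)$ be a real
number for every problem $P$ and every spanned $k$-flat $F$ of $P$. We call
$\delta$ \emph{local} if
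\begin{enumerate}
\item it is invariant under relabeling of the rows;
\item it is continuous in the positive row weights;
\item it is unchanged if we append rows without zeros, outside $F$, and
redistribute the weight $w(\comp F)$ among the old and new rows outside $F$.
\end{enumerate}

\begin{Lemma}[Localization Lemma]\label{L:local}
If $\delta$ is local and $\sum_F\delta(P,F)=0$ for every $P$, then
$\delta=0$.
\end{Lemma}

\begin{proof}
By continuity, it suffices to fix $\epsilon>0$ and treat the problems in
which all row weights are integer multiples of $\epsilon$. Call a row
\emph{plain} if it has weight $\epsilon$ and no zeros. Call the other rows of
positive weight \emph{special}. We use induction on the size of the set $U$
of special rows in $F$.

Set the weights outside $F$ to 0, and append $w(\comp F)/\epsilon$ plain
rows. This gives a problem $P'$ whose set of special rows is $U$, and
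$\delta(P',F)=\delta(P,F)$. By induction, $\delta(P',F')=0$ unless
$F'\supseteq U$. A spanned $k$-flat that contains $U$ has the form
$\cl(U\cup V)$ with $V$ a set of plain rows, and $|V|=k-r(U)$. All these
flats are equivalent under permutations of the plain rows, and $F$ is one of
them. Hence $0=\sum_{F'}\delta(P',F')$ is a positive multiple of
$\delta(P',F)$.
\end{proof}

\section{A formula for the discounted moments}

Let $\phi_N(c)=c^Ne^{-\gamma c}$ and $\beta=w(C)$. We will show that
$\E[\phi_N(L)]=\E[W_N]$, by deriving the same recursion for both sides.

Given a problem, append a row $*$ of weight $\epsilon$ without zeros, and
write $\E_\epsilon$ for expectations of quantities in the extended problem.
Let $W_{N,j}$ be defined as $W_N$, but with column $j$ deleted and with $k-1$
in place of $k$. In the next two lemmas the last term is omitted if $N=0$.

\begin{Lemma}\label{L:matrix}
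$$\E[(\beta+\gamma\Theta)\phi_N(L)]=\sum_{j\in C}w(j)\E[\phi_N(L_j)]
+\lim_{\epsilon\to0}\frac N\epsilon\,\E_\epsilon[\phi_{N-1}(L);\,*\in\F].$$
\end{Lemma}

\begin{proof}
By the definition of $\Theta$,
\begin{equation}\label{theta}
(\beta+\gamma\Theta)\,\phi_N(L)=L^N\sum_jw(j)e^{-\gamma L_j}.
\end{equation}
This settles the case $N=0$. Let $N\ge1$, and condition on the original
matrix. The variables $L_j+A(*,j)$ are independent, with hazard rates
$\epsilon w(j)e^{\gamma(c-L_j)}$ for $c>L_j$. Almost surely, $*\in\F$ if and
only if their minimum is smaller than the original value $L$, and then this
minimum is the new optimal cost. By monotone convergence, the limit in the
lemma is
$$\sum_jw(j)\,\E\int_{L_j}^{L}N\phi_{N-1}(c)\,e^{\gamma(c-L_j)}\,dc
=\sum_jw(j)\,\E\big[e^{-\gamma L_j}(L^N-L_j^N)\big].$$
Now use \eqref{theta}.
\end{proof}

\begin{Lemma}\label{L:urn}
$$\E[(\beta+\gamma\tau)W_N]=\sum_{j\in C}w(j)\E[W_{N,j}]
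+\lim_{\epsilon\to0}\frac N\epsilon\,\E_\epsilon[W_{N-1};\,*\in\G].$$
\end{Lemma}

\begin{proof}
Let $W_{N-1}(\xi)$ be defined as $W_{N-1}$, but with $\rho(z)$ increased by 1
for all $z$ to the right of $\xi$. This is the value in the extended problem
when $*$ is drawn at time $\xi$. Almost surely, $*\in\G$ if and only if $\xi$
is smaller than the original time $\tau$. Since $\xi$ has density
$\epsilon e^{-\epsilon\xi}$, the limit in the lemma is
$N\,\E\int_0^\tau W_{N-1}(\xi)\,d\xi$.

Let $\E'$ denote expectation given the row times. In the integral for
$\E'[W_N]$, let $\eta$ be the smallest of the column times and the ordinates
of $z_1,\dots,z_N$. The probability that no column is drawn before $\eta$ is
$e^{-\beta\eta}$, and the part of $\Omega$ below $\eta$ is a rectangle of area
$\tau\eta$. Above $\eta$, the remaining columns are drawn as in a fresh urn
process.

If $\eta$ is the time of column $j$, which has density factor $w(j)$, then
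the part above $\eta$ contributes $\E'[W_{N,j}]$. This is because
$\rho(X,Y+j)-1$ is the function $\rho$ of the matrix without column $j$.
Otherwise $\eta$ is the ordinate of one of the $N$ points, say $(\xi,\eta)$.
This point lies in $\Omega$ if and only if $\xi<\tau$, and the part above
$\eta$ then contributes $\E'[W_{N-1}(\xi)]$. Integrating
$e^{-(\beta+\gamma\tau)\eta}$ over $\eta$, we get
$$(\beta+\gamma\tau)\,\E'[W_N]=\sum_jw(j)\E'[W_{N,j}]
+N\int_0^\tau\E'[W_{N-1}(\xi)]\,d\xi.$$
The lemma follows by taking expectations.
\end{proof}

\begin{Thm}\label{T:moments}
For every problem, every spanned $k$-flat $F$ and every $N\ge0$,
\begin{equation}\label{localid}
\E[\phi_N(L);\,\F=F]=\E[W_N;\,\G=F].
\end{equation}
Consequently
\begin{equation}\label{globalid}
\E\big[L^Ne^{-\gamma L}\big]=\E[W_N].
\end{equation}
\end{Thm}

\begin{proof}
Notice that \eqref{globalid} is trivially true if $k\le\rank(Z)$, since then
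$L=0$ and $\Omega(\emptyset)=\emptyset$. Deleting a column from a problem and
replacing $k$ by $k-1$ gives either this trivial case or another problem.

We use induction on $k+N$. The sums in Lemmas \ref{L:matrix} and \ref{L:urn}
are equal by \eqref{globalid} for $(k-1,N)$. The limits are equal by
\eqref{localid} for $(k,N-1)$, summed over the flats that contain $*$. Hence
for every problem with the given value of $k$,
\begin{equation}\label{weighted}
\E[(\beta+\gamma\Theta)\phi_N(L)]=\E[(\beta+\gamma\tau)W_N].
\end{equation}

It remains to remove the first factor on each side. For $\kappa\ge0$, put
\begin{multline*}
\Delta_F(\kappa)
=\E\big[(\beta+\gamma\Theta^F)\,\phi_N(L^F)\,e^{-\kappa\Theta^F}\big]\\
-\E\big[(\beta+\gamma\tau^F)\,W_N^F\,e^{-\kappa\tau^F}\big],
\end{multline*}
and let $\delta(P,F)=\Delta_F(w(\comp F))$. This function is local.
Properties (1) and (3) are immediate. Property (2) follows by dominated
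convergence: by \eqref{theta} and the bound on $W_N$, we are integrating
functions of polynomial growth against products of exponential densities.

By Lemma \ref{L:factor}, equation \eqref{weighted} says that
$\sum_F\delta(P,F)=0$. So $\delta=0$ by Lemma \ref{L:local}. We can give
$w(\comp F)$ any nonnegative value without changing the function $\Delta_F$,
if necessary by appending a row. Therefore $\Delta_F$ vanishes identically,
and
\begin{align*}
0&=\int_0^\infty e^{-\beta y}\,\Delta_F\big(w(\comp F)+\gamma y\big)\,dy\\
&=\E\big[\phi_N(L^F)\,e^{-w(\comp F)\Theta^F}\big]
-\E\big[W_N^F\,e^{-w(\comp F)\tau^F}\big].
\end{align*}
By Lemma \ref{L:factor}, this is \eqref{localid}.
\end{proof}

\section{Proof of the probabilistic version}\label{S:proof}

We return to standard matrices. We use the Mecke formula
\cite[Chapter 4]{LP17}: for $\psi\ge0$, the expected sum of $\psi(S,\Pi_s)$
over the $N$-element subsets $S$ of $\Pi_s$ is
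$$\frac{s^N}{N!}\int\E[\psi(S,\Pi_s\cup S)]\,dz_1\cdots dz_N,
\qquad S=\{z_1,\dots,z_N\}.$$

\begin{Lemma}\label{L:stopping}
Let $\Pi$ be locally finite, and let $S\subseteq\Pi$ be finite. Then
$\Pi\cap\Omega(\Pi)=S$ if and only if $S$ is admissible and $\Pi\setminus S$
has no point in $\Omega(S)$. In that case $\Omega(\Pi)=\Omega(S)$.
\end{Lemma}

\begin{proof}
The region $\Omega(S)$ is bounded, is closed under moving down and to the
left, and contains $\Omega(\Pi)$. If $\Pi\setminus S$ has no point in
$\Omega(S)$, then $n_\Pi=n_S$ on $\Omega(S)$, and so $\Omega(\Pi)=\Omega(S)$.
If moreover $S$ is admissible, it follows that $\Pi\cap\Omega(\Pi)=S$.

Conversely, let $S=\Pi\cap\Omega(\Pi)$. Then $S$ is admissible. Suppose that
$\Pi\setminus S$ has a point in $\Omega(S)$, and let $z$ be a lowest such
point. Then $n_\Pi(z)=n_S(z)$, so $z\in\Omega(\Pi)$ and $z\in S$, a
contradiction.
\end{proof}

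\begin{proof}[Proof of Theorem \ref{T:main}]
Let $s=\gamma+t\ge0$, and let $K_s$ be the number of points of $\Pi_s$ in
$\Omega(\Pi_s)$. Given the urn process, $\Pi_s$ avoids $\Omega(S)$ with
probability $e^{-s\,\area\Omega(S)}$. Since $t-s=-\gamma$, the Mecke formula,
Lemma \ref{L:stopping} and \eqref{globalid} give
$$\E\big[e^{tT_s};\,K_s=N\big]=\frac{s^N}{N!}\,\E[W_N]
=\E\Big[\frac{(sL)^N}{N!}\,e^{-\gamma L}\Big].$$
Summing over $N$ we obtain \eqref{main}. Setting $t=0$ we obtain the
distribution of $K_\gamma$.

For $\gamma=0$, equation \eqref{mean} is the case $N=1$ of \eqref{globalid}.
For $\gamma>0$ we have just shown that $\E[K_\gamma]=\gamma\E[L]$. On the
other hand $\E[K_\gamma]=\gamma\E[T_\gamma]$ by the Mecke formula, since
$z\in\Omega(\Pi\cup\{z\})$ if and only if $z\in\Omega(\Pi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:mobius}]
By the definition of the M\"obius function, the sum of $-\mu_l((X,Y),\hat1)$
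over all $(X,Y)\in J_l$ that contain a given pair is 1 if that pair belongs to
$J_l$, and 0 otherwise. Hence for $z=(x,y)$,
$$Pr(\rho(z)<l)=\sum_{(X,Y)\in J_l}-\mu_l((X,Y),\hat1)\,
e^{-w(\comp X)x-w(\comp Y)y}.$$
The variable $n_{\Pi_\gamma}(z)$ is independent of $\rho(z)$ and Poisson of
mean $\gamma xy$. Condition on its value $N$, take $l=k-N$, and integrate over
$z$, using
$$\int_0^\infty\!\!\int_0^\infty e^{-ax-by-\gamma xy}\,
\frac{(\gamma xy)^N}{N!}\,dy\,dx=g_N(ab).$$
This shows that $\E[T_\gamma]$ is the right hand side of \eqref{mobius}.
\end{proof}

\section{Proof of the combinatorial version}

We first describe the form of the right hand side of \eqref{comb}. Then we
prove \eqref{comb} for $\gamma>0$ by following the boundary of $\Omega(S)$,
and finally we continue analytically in $\gamma$.

\begin{Lemma}\label{L:form}
The right hand side of \eqref{comb} is a finite sum of terms
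\begin{equation}\label{term}
s^p\int_{[0,\infty)^d}e^{s(\ell_1\theta_1+\dots+\ell_d\theta_d)}\,
K(\theta,\gamma)\,d\theta.
\end{equation}
Here $p\ge0$ and $d,\ell_1,\dots,\ell_d\ge1$ are integers that do not depend
on $s$ or $\gamma$, and $K$ is positive and real analytic on
$[0,\infty)^d\times\mathbf R$. The integrals converge absolutely for all
complex $s$ if $\gamma>0$, and for $s<0$ if $\gamma\le0$.
\end{Lemma}

\begin{proof}
The form \eqref{term} is obtained by unfolding the recursion. The function
$H(\theta)$ is entire in $(\theta,\gamma)$. All denominators $b+\gamma x$ that
occur are positive, by \eqref{flow} and since $b$ never decreases in the
course of the recursion. Hence $K$ is analytic and positive.

To prove convergence, replace the factor $s$ in front of $D$ by 1, take $s$
real in the exponent, and follow the recursion. The claim is that
$Q_{\ell-1}(X,Y;x)$ and $(b+\gamma x)Q_\ell(X,Y;x)$ are bounded if
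$\gamma\le0$, and of polynomial growth in $x$ if $\gamma>0$. The claim for
earlier pairs gives the same kind of bound for $D$, since the denominator
that belongs to $Y-j$ is at least $w(j)$. It then gives such a bound for the
whole parenthesis in \eqref{inner}. If $\gamma\le0$ and $s<0$, we use that
$\xi\ge x$ and that $e^{s\ell\theta}$ is integrable. If $\gamma>0$, then
$e^{s\ell\theta}$ is bounded by a polynomial in $\xi$ because of \eqref{flow},
and $d\theta\le d\xi/b$. Moreover $a>0$, since $|X|<k$. So the integral has
polynomial growth in $x$. In both cases \eqref{outer} completes the step.
\end{proof}

\begin{Lemma}\label{L:walk}
Equation \eqref{comb} holds if $\gamma>0$ and $-\gamma\le t<0$.
\end{Lemma}

\begin{proof}
By \eqref{globalid}, the left hand side is $\sum_Ns^N\E[W_N]/N!$. This is the
expected integral of $s^{|S|}e^{-\gamma\,\area\Omega(S)}$ over all admissible
sets $S$. As $s\ge0$, we may rearrange it freely.

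Draw a vertical line at every row time, a horizontal line at every column
time, and a line of each kind through every point of $S$. We may assume that
the lines are distinct. On each cell of this grid, the \emph{state}
$(X,Y,h)=(u_R(x),u_C(y),n_S(z))$ is constant. The \emph{level} $\rho(X,Y)+h$
increases by 0 or 1 when we cross a line upwards or to the right.

Start in the highest cell of $\Omega(S)$ along the $y$-axis. Its state is
$(\emptyset,Y,0)$ and its upper side belongs to a column $j$, where $(Y,j)$ is
as in \eqref{comb}. From a cell of level $k-1$ move right, and from a cell of
level $k$ move down, until a cell of level $k$ along the $x$-axis is reached.
No other levels occur. The cells of level $k-1$ in this walk are the highest
cells of $\Omega(S)$ in their vertical strips. The cells of level $k$ are the
leftmost cells outside $\Omega(S)$ in their horizontal strips.

A point $z\in S$ lies in $\Omega(S)$ if and only if the cell that has $z$ as
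its lower right corner does. So $S$ is admissible if and only if for every
$z\in S$, the walk crosses first the vertical and later the horizontal line
through $z$. Then $h$ is the number of points of which only the first line has
been crossed. The possible steps, to which we assign weights, are
\begin{align*}
\text{from level $k-1$:}\quad&X\to X+i\ \text{ (weight $w(i)$)},&
&h\to h+1\ \text{ (weight $s$)};\\
\text{from level $k$:}\quad&Y\to Y-j\ \text{ (weight $w(j)$)},&
&h\to h-1\ \text{ (weight $h$)}.
\end{align*}
The walk ends at level $k$ with $Y=\emptyset$ and $h=0$.

Conversely, take any such sequence of states. At each step $h\to h-1$, choose
which of the $h$ pending points the line belongs to. Choose also the widths of
the cells of level $k-1$ and the heights of the cells of level $k$. These data
determine an admissible set $S$ and the times of the files involved, by a
change of variables with Jacobian 1. The remaining rows and columns only have
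to be drawn later than these.

The density of the urn times consists of the weights of the files involved, a
factor $e^{-w(\comp X)\cdot\text{width}}$ for each cell of level $k-1$ in the
walk, and a factor $e^{-w(\comp Y)\cdot\text{height}}$ for each cell of level
$k$. The area of $\Omega(S)$ is the sum of $x\cdot\text{height}$ over the
cells of level $k$, where $x$ is the abscissa of the left side of the cell.
Integrating over the height of such a cell thus gives the factor
$1/(w(\comp Y)+\gamma x)$.

Let $Q_h(X,Y;x)$ now denote the total weight, integrated over the widths, of
all walks that start in the state $(X,Y,h)$ at abscissa $x$. We have shown
that \eqref{comb} holds with this definition, and \eqref{outer} follows by
considering the first step. It remains to check \eqref{inner}.

A walk from $(X,Y,\ell-1)$ makes some number of round trips to $(X,Y,\ell)$,
and then changes $X$ or $Y$ at some abscissa $\xi>x$. The widths up to that
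point contribute $e^{-a(\xi-x)}$. A round trip at $\xi'$ has weight
$s\ell\,d\xi'/(b+\gamma\xi')$. Put $\theta=\int_x^\xi d\xi'/(b+\gamma\xi')$,
so that $\xi=x+(b+\gamma x)H(\theta)$. Summing over the number of round trips
gives $e^{s\ell\theta}$. The rest of the walk has weight
$$\Big(\frac{sD(\xi)}{b+\gamma\xi}
+\sum_{i\notin X}w(i)\,Q_{\ell-1}(X+i,Y;\xi)\Big)\,d\xi.$$
Since $d\xi=(b+\gamma\xi)\,d\theta$, we obtain \eqref{inner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:comb}]
Let $L={\min}_k(M_\gamma)$. By Lemma \ref{L:form}, the identity to be proved
is the case $\psi(\lambda)=e^{s\lambda}$, $s<\gamma$, of
\begin{multline}\label{test}
\E\big[\psi(L)e^{-\gamma L};\,L<\infty\big]\\
=\sum\int_{[0,\infty)^d}\psi^{(p)}(\ell_1\theta_1+\dots+\ell_d\theta_d)\,
K(\theta,\gamma)\,d\theta,
\end{multline}
where the sum is over the terms \eqref{term}.

First let $\gamma>0$. For $\psi(\lambda)=e^{s\lambda}$, both sides are
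holomorphic in the half plane $\mathrm{Re}\,s<\gamma$, and by
Lemma \ref{L:walk} they agree for $0\le s<\gamma$. Hence they agree in the
half plane. By Fourier inversion along the imaginary axis, \eqref{test} holds
for every smooth $\psi$ of compact support on $\mathbf R$.

Fix such a $\psi$, vanishing on $[\Lambda,\infty)$ with $\Lambda>0$. We claim
that both sides of \eqref{test} are real analytic functions of
$\gamma\in\mathbf R$. On the right hand side, we integrate a fixed continuous
function times $K$ over a fixed compact set. On the left hand side, entries of
$M_\gamma$ that exceed $\Lambda$ may be changed to $\infty$. Split the
expectation according to the set of these entries. Each part is an integral
over a cube $[0,\Lambda]^q$, and $\gamma$ enters only through the factors
$e^{-\gamma L}$, $w(i)w(j)e^{\gamma c-w(i)w(j)H(c)}$ and
$e^{-w(i)w(j)H(\Lambda)}$, which are entire in $\gamma$. This proves the
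claim. Therefore \eqref{test} holds for this $\psi$ and all real $\gamma$.

Finally let $s<\gamma\le0$. Apply \eqref{test} to
$\psi(\lambda)=e^{s\lambda}\chi(\lambda/\Lambda)$, where $\chi$ is smooth, has
compact support, and equals 1 near 0. Let $\Lambda\to\infty$. Dominated
convergence applies on the left since $t<0$, and on the right by
Lemma \ref{L:form}.
\end{proof}

\section{Proof of the converse}

We prove Theorem \ref{T:converse}. Let the second row and the second column
have weights $a$ and $b$, and let $\alpha=w(R)$ and $\beta=w(C)$. The entries
$M(1,2)$, $M(2,1)$ and $M(2,2)$ have the rates
$$u=(\alpha-a)b,\qquad v=a(\beta-b),\qquad q=ab,$$
which can be any three positive numbers. Put
\begin{align*}
\Psi&=\E\big[\min\{f(M(2,2)),\,f(M(1,2))+f(M(2,1))\}\big],\\
g(q)&=\E[f(M(2,2))]=\int_0^\infty e^{-qx}\,df(x).
\end{align*}
The poset $J_2$ consists of the empty pair, the first row, and the first
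column. So \eqref{hyp} says that for fixed $\alpha$ and $\beta$, $\Psi$ is a
function of $a$ plus a function of $b$. By dominated convergence, $\Psi$
extends continuously to $a=\alpha$ and to $b=\beta$, where it equals $g(ab)$.
It follows that $\Psi=g(\alpha b)+g(a\beta)-g(\alpha\beta)$, that is,
\begin{equation}\label{functional}
\Psi=g(q+u)+g(q+v)-g\big((q+u)(q+v)/q\big).
\end{equation}

Define $x\oplus y=f^{-1}(f(x)+f(y))$, with the value $\infty$ if $f(x)+f(y)$
is outside the range of $f$. Then
\begin{align*}
g(q)-\Psi&=\int_0^\infty Pr\big(M(1,2)\le x,\ x\oplus M(2,1)<M(2,2)\big)\,df(x)\\
&=\int_0^\infty(1-e^{-ux})\int_0^\infty ve^{-vy}e^{-q(x\oplus y)}\,dy\,df(x).
\end{align*}
Divide by $v$ and let $v\to0$. With $p=q+u$ and
$I_q(x)=\int_0^\infty e^{-q(x\oplus y)}\,dy$, monotone convergence and
\eqref{functional} give
$$\int_0^\infty(1-e^{-ux})\,I_q(x)\,df(x)=-g'(q)+\frac pq\,g'(p).$$
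As $p\to\infty$, we have $pg'(p)=-\int_0^\infty pxe^{-px}\,df(x)\to0$ by
dominated convergence. Hence $\int_0^\infty I_q\,df=-g'(q)$. Subtracting, we
find that
$$\int_0^\infty e^{-px}\,qe^{qx}I_q(x)\,df(x)=-pg'(p)\qquad
\text{for all }p>q.$$

The right hand side does not depend on $q$. By the uniqueness of Laplace
transforms, for $df$-almost every $x$ the number $qe^{qx}I_q(x)$ has the same
finite value $\kappa(x)$ for all rational $q>0$. Thus
$$\int_0^\infty e^{-q(x\oplus y-x)}\,dy=\frac{\kappa(x)}q.$$
We have $\kappa(x)>0$, since $x\oplus y$ is finite for small $y$. By
uniqueness again, the map $y\mapsto x\oplus y-x$, restricted to the interval
where it is finite, takes Lebesgue measure to $\kappa(x)$ times Lebesgue
measure on $[0,\infty)$. This interval must therefore be all of $[0,\infty)$.
As the map is continuous and strictly increasing, $x\oplus y=x+y/\kappa(x)$
for all $y$.

In particular $f$ is unbounded, so $\oplus$ is finite and continuous. The
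values of $x$ just considered are dense, because $f$ is strictly increasing.
Hence there is a function $\lambda\ge0$ such that $x\oplus y=x+\lambda(x)y$
for all $x$ and $y$. Since $x\oplus1=1\oplus x$, we have
$\lambda(x)=1+\gamma x$ with $\gamma=\lambda(1)-1$. Here $\gamma\ge0$ because
$\lambda\ge0$. We have shown that
$$f(x+y+\gamma xy)=f(x)+f(y).$$
This says that the increasing function $f\circ f_\gamma^{-1}$ is additive. It
is therefore linear, and Theorem \ref{T:converse} follows.

\section{Specializing to rate 1 variables}

Suppose that all weights are 1 and that there are no zeros. The functions
$Q_h(X,Y;x)$ then depend on $X$ and $Y$ only through their sizes. So for every
real $\gamma$, the Laplace transform \eqref{comb} is given by a recursion in
$O(k^2)$ functions of one variable.

For $\gamma\ge0$, let $B_x$ and $B'_y$ be binomial with parameters
$(m,1-e^{-x})$ and $(n,1-e^{-y})$, let $P_{\gamma xy}$ be Poisson of mean
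$\gamma xy$, and let the three be independent. Then \eqref{mean} becomes the
following extension of the Coppersmith-Sorkin formula:
\begin{equation}\label{CS}
\E[{\min}_k(M_\gamma)]=\int_0^\infty\!\!\int_0^\infty
Pr\big(B_x+B'_y+P_{\gamma xy}<k\big)\,dx\,dy.
\end{equation}

When $k=m=n$, the relevant entries are of order $1/n$. Since
$f_{\gamma n}(x)=f_\gamma(nx)/n$, it is natural to let the parameter grow in
proportion to $n$.

\begin{Cor}
Let $M$ be an $n$ by $n$ matrix of independent $\exp(1)$ variables, and fix
$\gamma\ge0$. As $n\to\infty$, $\E[{\min}_n(M_{\gamma n})]$ tends to the area
of the region
$$x,y\ge0,\qquad e^{-x}+e^{-y}\ge1+\gamma xy.$$
\end{Cor}

\begin{proof}
Use \eqref{CS} with $\gamma n$ in place of $\gamma$. By the law of large
numbers, the integrand converges almost everywhere to the indicator of the
region. It is bounded by the integrand for $\gamma=0$. The integral of the
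latter is \eqref{Parisi}, which tends to $\zeta(2)$, and this is also the area
$\int_0^\infty-\log(1-e^{-x})\,dx$ of its limiting region. The statement
follows from the generalized dominated convergence theorem.
\end{proof}

\begin{thebibliography}{CDMS17}

\bibitem[A01]{A01} D.~J. Aldous, \emph{The $\zeta(2)$ limit in the random
assignment problem}, Random Structures Algorithms 18 (2001), 381--418.

\bibitem[AS02]{AS02} S.~E. Alm and G.~B. Sorkin, \emph{Exact expectations and
distributions for the random assignment problem}, Combin. Probab. Comput. 11
(2002), 217--248.

\bibitem[BCR02]{BCR02} M.~W. Buck, C.~S. Chan and D.~P. Robbins, \emph{On the
expected value of the minimum assignment}, Random Structures Algorithms 21
(2002), 33--58.

\bibitem[CDMS17]{CDMS17} S. Caracciolo, M.~P. D'Achille, E.~M. Malatesta and
G. Sicuro, \emph{Finite-size corrections in the random assignment problem},
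arXiv:1702.05991.

\bibitem[CS99]{CS99} D. Coppersmith and G.~B. Sorkin, \emph{Constructive
bounds and exact expectations for the random assignment problem}, Random
Structures Algorithms 15 (1999), 113--144.

\bibitem[LP17]{LP17} G. Last and M. Penrose, \emph{Lectures on the Poisson
Process}, Cambridge University Press, 2017.

\bibitem[LW03]{LW03} S. Linusson and J. W\"astlund, \emph{A proof of a
conjecture of Buck, Chan and Robbins on the random assignment problem},
arXiv:math/0307357.

\bibitem[LW04]{LW04} S. Linusson and J. W\"astlund, \emph{A proof of Parisi's
conjecture on the random assignment problem}, Probab. Theory Related Fields
128 (2004), 419--440.

\bibitem[MP85]{MP85} M. M\'ezard and G. Parisi, \emph{Replicas and
optimization}, J. Physique Lett. 46 (1985), 771--778.

\bibitem[M26]{M26} G. Mordant, \emph{A central limit theorem for the random
assignment problem}, arXiv:2608.05123.

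\bibitem[NPS05]{NPS05} C. Nair, B. Prabhakar and M. Sharma, \emph{Proofs of
the Parisi and Coppersmith-Sorkin random assignment conjectures}, Random
Structures Algorithms 27 (2005), 413--444.

\bibitem[O11]{O11} J. Oxley, \emph{Matroid Theory}, second edition, Oxford
University Press, 2011.

\bibitem[P98]{P98} G. Parisi, \emph{A conjecture on random bipartite
matching}, arXiv:cond-mat/9801176.

\bibitem[W05]{W05} J. W\"astlund, \emph{A proof of a conjecture of Buck, Chan,
and Robbins on the expected value of the minimum assignment}, Random
Structures Algorithms 26 (2005), 237--251.

\bibitem[W09]{W09} J. W\"astlund, \emph{An easy proof of the $\zeta(2)$ limit
in the random assignment problem}, Electron. Commun. Probab. 14 (2009),
261--269.

\bibitem[W10]{W10} J. W\"astlund, \emph{The mean field traveling salesman and
related problems}, Acta Math. 204 (2010), 91--150.

\bibitem[W26]{W26} J. W\"astlund, \emph{Moment generating functions in
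combinatorial optimization: Bipartite matching}, arXiv:2602.07563.

\end{thebibliography}

\end{document}
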